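# Entropy Bounds on the Karhunen-Loève Dimension of Extensive Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an extensive Kolmogorov-Sinai entropy forces an extensive KLD (Karhunen-Loève decomposition) dimension. For analytic lattice dynamics with $V$ variables, the entropy exceeds the sum of the first $D_{\rm KLD}(f)+1$ positive finite-time Lyapunov exponents by at most a fraction of $V$ that vanishes as $f\to1$, uniformly in $V$. No weak coupling, mixing, or homogeneity is assumed. The resulting lower bound extends to subsystems, finite records, and maps with corners. Examples show that the required closeness of $f$ to one is nearly optimal.

---

Many driven media, from convecting fluids to reacting chemical layers, sustain chaos whose amount grows in proportion to their volume [1,2]. This *extensive* chaos is defined through Lyapunov exponents, entropies, and fractal dimensions, all of which refer to infinitesimal scales in phase space. A measurement sees only fluctuations of finite amplitude. Must extensive chaos show up in such fluctuations? Can it be seen in a limited region observed for a limited time? And what does the covariance of the data say about the Lyapunov spectrum? The answers determine whether a linear model with few modes can ever reproduce a large chaotic system accurately.

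Most of the evidence so far is empirical. Zoldi and Greenside [3] computed the number $D_{\rm KLD}(f)$ of KLD modes that capture a fraction $f$ of the variance, for the Kuramoto-Sivashinsky (KS) equation and the Miller-Huse (MH) lattice [4]. They found it proportional to the volume of the system or subsystem, and argued heuristically that it should grow like the fractal dimension. The same scaling was later seen in convection experiments [5] and simulations [6].

The available theory treats covariance and dynamics separately. For a homogeneous field, Szegő's theorem [7] expresses the limit of $D_{\rm KLD}(f)/V$ through the spatial power spectrum, but the limit can be zero. Geiger and Koch [8] bound the information dimension rate of a stationary sequence by the measure of the set where its spectral density is positive. That bound involves no dynamics and says nothing at a specified $f$. Ruelle's inequality [9] bounds the entropy by the sum of the positive Lyapunov exponents, without reference to the covariance. We know of no published result that derives an extensive KLD from extensive chaos.

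In this Letter we give such a derivation. We call a family of states extensively chaotic if its Kolmogorov-Sinai entropy obeys $h\ge\eta V$ for a fixed $\eta>0$. An extensive positive Lyapunov spectrum has this consequence when Pesin's formula holds [2,10]. Our main result is that *Ruelle's sum can be cut off at the KLD dimension*, with an explicit error per variable that does not depend on $V$. Extensivity of $D_{\rm KLD}(f)$ follows for all $f$ above a threshold that is also independent of $V$.

The proof rests on three ideas. The first is a variation on Ruelle's argument [9], which counts how many small cells are met by the image of one cell. If the data lie close to a $p$-dimensional subspace, then at resolutions coarser than the residual only $p$ directions are available to be stretched. The entropy seen at those resolutions is therefore controlled by $p$ exponents.

The second idea is that the entropy must not hide below the residual, where the KLD cannot see it. For maps with only finitely many derivatives it can hide there, as we show by example. For analytic maps in a fixed dimension, Yomdin's theory [11] rules this out, and the entropy hidden below a scale $\epsilon$ is $O(\log|\log\epsilon|/|\log\epsilon|)$ [12]. The constant in that estimate depends on the map and its dimension, whereas we need it to be proportional to $V$.

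The third idea supplies this dependence. Following Yomdin, we replace the dynamics near an orbit by Taylor polynomials. We then count the polynomial orbits with Warren's theorem, much as is done in learning theory [13]. The form we use says that $N\ge V$ real polynomials of degree at most $q$ in $V$ variables realize at most

$$
(8eqN/V)^V \tag{1}
$$

sign patterns in $\{-,0,+\}^N$. The logarithm of this bound is extensive.

To fix notation, consider a map $F$ of a Borel set $X\subset[-1,1]^V$ into itself, with orbits $u_t=F^t(u_0)$. We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms. To allow corners, let $\Gamma$ be a finite, possibly empty, set of breakpoints on the real line. The *label* of $u$ lists, for each site $x$, which of the half-open intervals cut out by $\Gamma$ contains $u(x)$. For $K\ge2$, we call $F$ *$K$-regular* if the breakpoints are at least $1/K$ apart and, for each label $\ell$, the following conditions hold.

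1. On the points of $X$ with label $\ell$, the map $F$ agrees with a branch $F_\ell$. This branch is holomorphic on the union of the complex neighborhoods $|z-u|_\infty<1/K$ of those points, and is real for real $z$.
2. On these neighborhoods, every row and column of the Jacobian of $F_\ell$ has absolute sum at most $K$.

The Jacobian then has operator norm at most $K$ in both norms. By $DF(u)$ we mean the Jacobian of the branch to which $u$ belongs.

Coupled logistic lattices and the MH lattice are $K$-regular with $K$ independent of $V$, whether or not the coupling varies in space. So is a semi-implicit finite-difference step for the KS equation, with fixed mesh and small time step, on an invariant set whose amplitude is bounded independently of $V$ and rescaled to one. The reason is that the inverse of a well-conditioned positive definite band matrix has exponentially decaying entries [14].

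A *state* is any $F$-invariant probability measure $\mu$. We denote its entropy by $h$ and averages by $\langle\cdot\rangle$. Let $\sigma_1^2\ge\dots\ge\sigma_V^2$ be the eigenvalues of its covariance matrix. As in Ref. [3], for $0<f<1$ we put

$$
D_{\rm KLD}(f)=\max\Big\{p\ge0:\ \sum_{i\le p}\sigma_i^2\le f\sum_{i\le V}\sigma_i^2\Big\},
$$

with $D_{\rm KLD}=0$ if the variance vanishes. The first $D_{\rm KLD}(f)+1$ modes leave a residual variance of at most $(1-f)V$. For a finite record, the same definition is applied to the squared singular values of the data matrix, with or without subtracting time averages.

With $s_1\ge s_2\ge\cdots$ denoting singular values and $\log^+=\max(\log,0)$, the sum of the first $p$ positive Lyapunov exponents over a time $n$ is

$$
\Lambda_n(p)=\frac1n\Big\langle\sum_{i\le p}\log^+s_i\big(DF^n(u)\big)\Big\rangle\le p\log K .
$$

Let $\beta_n$ be the mean fraction of sites whose value lies within $2K^{-3n}$ of $\Gamma$, and define

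$$
\gamma_n=\beta_n\log2+\frac2n\log(240K^2n). \tag{2}
$$

For analytic maps $\beta_n=0$. For maps with corners, $\beta_n\to0$ uniformly in $V$ if, for example, the one-site distributions have uniformly bounded densities near $\Gamma$.

We can now state the results, first for a whole system and then for localized data.

**Theorem 1.** *Let $\mu$ be a state of a $K$-regular map, and let $n\ge3$. If $\sum_{i>p}\sigma_i^2\le K^{-10n}V$, then*

$$
h\le\Lambda_n(p)+\gamma_nV. \tag{3}
$$

*In particular, for $f\ge1-K^{-10n}$,*

$$
\frac{h-\gamma_nV}{\log K}-1\le D_{\rm KLD}(f)\le fV. \tag{4}
$$

**Theorem 2.** *In the same setting, divide the sites into subsystems of at most $v$ sites each. Record $T\ge7n^2v$ consecutive time steps, starting from a point distributed according to $\mu$. Let $D_a$ be the KLD dimension computed from the record of subsystem $a$ alone, with $f\ge1-K^{-12n}$. Then*

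$$
\sum_a\big(\langle D_a\rangle+2\big)\ge cV,\qquad c=\frac{h/V-\gamma_n}{\log K}-\frac1n . \tag{5}
$$

For an extensively chaotic analytic system, one value of $n$, determined by $\eta$ and $K$ alone, makes both lower bounds extensive. If the state is homogeneous and the subsystems are translates of one another, Theorem 2 gives

$$
cv-2\le\langle D_a\rangle\le fv .
$$

This holds however large the surrounding system is, and it needs only a record of length proportional to $v$.

The proofs use the standard properties of the Shannon entropy $H$ [15] and two estimates from complex analysis. Fix $\bar u\in X$, and let $G$ be the composition of the branches that $\bar u$ meets in its first $n$ steps. By induction on the steps, $G$ is holomorphic for $|z-\bar u|_\infty<K^{-n}$. On that set its Jacobian has norm at most $K^n$ in both norms, so $|G(z)-G(\bar u)|_\infty\le1$.

Let $P$ be the Taylor polynomial of degree $r$ of $y\mapsto G(\bar u+y)-G(\bar u)$. For $|y|_\infty\le\theta K^{-n}$ with $\theta\le1/2$, Cauchy's estimates and Schwarz's lemma on the complex line through $y$ give

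$$
|G(\bar u+y)-G(\bar u)-P(y)|_\infty\le2\theta^{r+1},\qquad
\|DG(\bar u+y)-DG(\bar u)\|\le2\theta K^n, \tag{6}
$$

where $\|\cdot\|$ is the Euclidean operator norm. Neither bound involves $V$.

Put $\epsilon_n=K^{-4n}$, and let $Q_n(u)=\lfloor u/\epsilon_n\rfloor$ be the integer vector obtained by rounding down each coordinate. Let $\mathcal P_n$ be the finite partition that records $Q_n(u)$ together with the labels of $u,F(u),\dots,F^{n-1}(u)$. Points in one atom of $\mathcal P_n$ share the same $G$ and stay within $K^{-3n}$ of each other, in the maximum norm, for $n$ steps. Let $nh_n$ be the entropy rate of the sequence $\mathcal P_n(u_0),\mathcal P_n(u_n),\mathcal P_n(u_{2n}),\dots$. Thus $h_n$ is the entropy per time step visible at resolution $\epsilon_n$. The first lemma bounds what is left over.

**Lemma 1.** *For $n\ge3$, we have $h\le h_n+(2V/n)\log(48K^2n)$.*

*Proof.* We first compare $h_{2n}$ with $h_n$. Put $r=2n$, and condition on the atoms $\mathcal P_n(u_{jn})$ for $0\le j<r$. Choose a reference orbit $\bar u_t$ with the same atoms, and write $y_j=u_{jn}-\bar u_{jn}$, so that $|y_j|_\infty<\epsilon_n$. Let $P_j$ be the Taylor polynomial of degree $r$ associated with $\bar u_{jn}$. Define a polynomial orbit by

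$$
z_0=y_0,\qquad z_{j+1}=P_j(z_j).
$$

As long as $|z_j|_\infty\le2\epsilon_n$, Eq. (6) applies with $\theta=K^{-2n}$ and gives

$$
|z_{j+1}-y_{j+1}|_\infty\le K^n|z_j-y_j|_\infty+2K^{-2n(r+1)} .
$$

By induction, for $j<r$,

$$
|z_j-y_j|_\infty\le2K^{jn-2n(r+1)}\le2K^{-n(r+3)}\le\epsilon_{2n}, \tag{7}
$$

where we used $r\ge6$. This also keeps $|z_j|_\infty\le2\epsilon_n$, so the induction closes.

Each coordinate $z_j(x)$ is a polynomial of degree at most $r^r$ in the $V$ coordinates of $y_0$. The vectors $\lfloor z_j/\epsilon_{2n}\rfloor$ are determined by the signs of the polynomials $z_j(x)-m\epsilon_{2n}$, where $m$ runs over the integers with $|m|\le2K^{4n}$. There are at most $5rVK^{4n}$ of these polynomials. By Eq. (1), the list of rounded vectors takes at most $(40e\,r^{r+1}K^{4n})^V$ values.

Given that list, Eq. (7) confines each coordinate of $u_{jn}$ to an interval of length $3\epsilon_{2n}$. This leaves at most four values for each coordinate of $Q_{2n}(u_{jn})$. The labels at all times before $rn$ are already known. The conditional entropy of the atoms $\mathcal P_{2n}(u_0),\mathcal P_{2n}(u_{2n}),\dots,\mathcal P_{2n}(u_{(r-2)n})$ is therefore at most

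$$
V\big[r\log(4r)+\log(40er)+4n\log K\big].
$$

We apply this bound to consecutive blocks of $rn=2n^2$ time steps. Since $\log(80en)\le2n\log3$ for $n\ge3$, the result is

$$
h_{2n}\le h_n+\frac Vn\log(24K^2n).
$$

Summing along $n,2n,4n,\dots$ shows that $h_{2^kn}\le h_n+(2V/n)\log(48K^2n)$ for every $k$.

It remains to check that $h\le\liminf_{m\to\infty}h_m$ at fixed $V$. Let $\mathcal A$ be a finite partition whose boundaries have measure zero. The atom $\mathcal P_m(u_0)$ locates each $u_t$ with $t<m$ to within $K^{-3m}$. It therefore determines $\mathcal A(u_t)$ unless $u_t$ is within $K^{-3m}$ of a boundary. By invariance, the probability of this exception tends to zero uniformly in $t$. Fano's inequality then bounds the entropy rate of $\mathcal A$ by $h_m+o(1)$. Such partitions can be chosen nested with diameters tending to zero, so their entropy rates have supremum $h$. ∎

The second lemma bounds the visible entropy. It allows the subspace to depend on side information, because the modes of a finite record depend on the record.

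**Lemma 2.** *Let $n\ge3$ and let $u_0$ have distribution $\mu$. Let $Y$ be a random variable with finitely many values, possibly correlated with $u_0$, that determines an affine subspace $E$ of dimension $p=p(Y)$. If $\langle{\rm dist}(u_0,E)^2\rangle\le K^{-10n}V$, then*

$$
H\big(\mathcal P_n(u_n)\mid\mathcal P_n(u_0),Y\big)\le
\Big\langle\sum_{i\le p}\log^+s_i\big(DF^n(u_0)\big)\Big\rangle+nV\beta_n\log2+V\log25 .
$$

*Proof.* We bound the entropy of $Q_n(u_n)$ first and that of the labels second. Condition on $\mathcal P_n(u_0)$ and $Y$. Choose a reference point $\bar u$ in the atom and a point $b\in E$. Let $J=DG(\bar u)$, and let $\Pi$ be the orthogonal projector onto the directions of $E$. Put

$$
y=u_0-\bar u,\qquad w=(1-\Pi)(u_0-b),
$$

so that $|w|={\rm dist}(u_0,E)$. The vectors $y$ and $\Pi y+w$ differ by a constant. Equation (6), with $r=1$ and $\theta=K^{-3n}$, therefore gives

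$$
u_n={\rm const}+J\Pi y+Jw+R,\qquad |R|_\infty\le2K^{-6n}\le\epsilon_n .
$$

Let $Z=Q_n(u_n)+U$, where $U$ is independent and uniform on $[0,1)^V$. The differential entropy of $Z$ equals the Shannon entropy of $Q_n(u_n)$. Up to a constant, $Z$ is the sum of four vectors:

$$
J\Pi y/\epsilon_n,\qquad Jw/\epsilon_n,\qquad R/\epsilon_n,\qquad Z-u_n/\epsilon_n .
$$

Put $C=1+J\Pi J^T$. After multiplication by $C^{-1/2}$, each of the four has root-mean-square length at most $\sqrt V$, with the mean taken over the conditioning as well. For the first, this follows from $\|C^{-1/2}J\Pi\|\le1$ and $|y|_\infty<\epsilon_n$. For the second, it follows from $|Jw|/\epsilon_n\le K^{5n}|w|$ and the hypothesis. The last two have all coordinates in $[-1,1]$.

Thus $\langle|C^{-1/2}(Z-{\rm const})|^2\rangle\le16V$. A Gaussian has the largest entropy for a given second moment. Combining this with Jensen's inequality, we obtain

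$$
H\big(Q_n(u_n)\mid\mathcal P_n(u_0),Y\big)\le\tfrac12\langle\log\det C\rangle+\tfrac V2\log(32\pi e).
$$

The matrix $J\Pi$ has rank at most $p$, and $s_i(J\Pi)\le s_i(J)$. Hence

$$
\tfrac12\log\det C\le\sum_{i\le p}\log^+s_i(J)+\tfrac V2\log2 .
$$

By Eq. (6), $\|J-DF^n(u_0)\|\le2K^{-2n}\le1/32$. Replacing $J$ by $DF^n(u_0)$ thus changes the sum by at most $V/32$. The constants add up to $V[\frac12\log(64\pi e)+\frac1{32}]<V\log25$.

Now reveal the labels of $u_n,\dots,u_{2n-1}$ in order. Given $Q_n(u_n)$ and the earlier labels, the next point is within $K^{-3n}$ of a known reference point. At a site where the reference value is farther than $K^{-3n}$ from $\Gamma$, the label is determined. At any other site there are at most two choices, and the true value lies within $2K^{-3n}$ of $\Gamma$. By invariance, each of the $n$ steps costs at most $V\beta_n\log2$ on average. ∎

*Proof of Theorem 1.* Take $Y$ constant. Let $E$ pass through the mean of $\mu$ in the directions of the first $p$ KLD modes, so that $\langle{\rm dist}(u_0,E)^2\rangle=\sum_{i>p}\sigma_i^2$. Since $nh_n\le H(\mathcal P_n(u_n)\mid\mathcal P_n(u_0))$, the two lemmas give Eq. (3).

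The choice $p=D_{\rm KLD}(f)+1$ gives the lower bound in Eq. (4). The upper bound holds because the $p$ largest eigenvalues carry at least a fraction $p/V$ of the variance. ∎

*Proof of Theorem 2.* Put $\delta=K^{-6n}$, and let $v_a$ be the size of subsystem $a$. Let $\Pi_a$ be the orthogonal projector onto the span of the first $D_a+1$ modes of its record and its time average. The rank of $\Pi_a$ is at most $D_a+2$. The mean squared residual over the record is at most $(1-f)v_a\le\delta^2v_a$.

Fix a maximal $\delta$-separated set of orthogonal projectors on $\mathbb R^{v_a}$, in the operator norm. By comparison of volumes, it has at most $(3/\delta)^{v_a^2}$ elements. Replace $\Pi_a$ by an element within distance $\delta$, which necessarily has the same rank. Let $Y_0$ be the list of these elements, and let $E$ be the direct sum of their ranges. Then

$$
H(Y_0)\le Vv\log(3/\delta)\le7nVv\log K,\qquad
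\frac1T\sum_{t=0}^{T-1}{\rm dist}(u_t,E)^2\le4\delta^2V .
$$

Consider the $m=\lceil T/n\rceil$ times $jn$ with $0\le j<m$. The mean squared distance over these times is at most $4n\delta^2V\le K^{-10n}V$. We may therefore apply Lemma 2 to $u_{jn}$, with $j$ chosen uniformly and independently and with $Y=(Y_0,j)$. The chain rule gives

$$
\begin{aligned}
mn\,h_n&\le H\big(\mathcal P_n(u_n),\dots,\mathcal P_n(u_{mn})\mid\mathcal P_n(u_0)\big)\\
&\le H(Y_0)+\sum_{j=0}^{m-1}H\big(\mathcal P_n(u_{(j+1)n})\mid\mathcal P_n(u_{jn}),Y_0\big)\\
&\le H(Y_0)+m\big[n\langle\dim E\rangle\log K+nV\beta_n\log2+V\log25\big].
\end{aligned}
$$

Since $mn\ge T\ge7n^2v$, we have $H(Y_0)/(mn)\le(V/n)\log K$. Lemma 1 and the bound $\dim E\le\sum_a(D_a+2)$ now give Eq. (5). ∎

These theorems constrain the length $\xi_{\rm KLD}(f)=(\lim D_{\rm KLD}(f)/V)^{-1/d}$ of Ref. [3], where $d$ is the spatial dimension. Whenever the limit exists, $f\ge1-K^{-10n}$, and $\gamma_n\le\gamma<\eta$ throughout the family, Eq. (4) gives

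$$
\xi_{\rm KLD}(f)^d\le\frac{\log K}{\eta-\gamma}.
$$

Equation (3) also gives a sharper comparison with the Lyapunov exponents $\lambda_1\ge\lambda_2\ge\cdots$, whose positive parts we write as $\lambda_i^+$.

**Corollary 1.** *Consider ergodic states with $V\to\infty$ and a common $K$ that obey Pesin's formula $h=\sum_i\lambda_i^+$. Suppose that $\beta_n$ and $V^{-1}\max_p[\Lambda_n(p)-\sum_{i\le p}\lambda_i^+]$ tend to zero as $n\to\infty$, uniformly in $V$. Then*

$$
\lim_{f\to1}\liminf_{V\to\infty}\frac{D_{\rm KLD}(f)}V\ \ge\ \lim_{a\downarrow0}\liminf_{V\to\infty}\frac{\#\{i:\lambda_i\ge a\}}V . \tag{8}
$$

*Proof.* With $p=D_{\rm KLD}(f)+1$, Eq. (3) gives $\sum_{i>p}\lambda_i^+\le o(1)V$ as $f\to1$, uniformly in $V$. The left side is at least $a(\#\{i:\lambda_i\ge a\}-p)$. Divide by $aV$ and take the limits in the stated order. ∎

Under these assumptions, the density of KLD modes is at least the density of unstable directions. The right side of Eq. (8) cannot be replaced by the Lyapunov dimension density. For uncoupled copies of $(u,w)\mapsto(1-2u^2,w/4)$ in their physical state, both sides equal one per copy, while the Lyapunov dimension is $3/2$ per copy.

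We next examine the dependence on $f$. For an analytic map with fixed $K$ and small $\eta$, our threshold has the form

$$
1-f=\exp[-O(\eta^{-1}\log\eta^{-1})]. \tag{9}
$$

The following example shows that this is optimal apart from the logarithm.

Take $V$ uncoupled copies of $u\mapsto1-2u^2$, which is $K$-regular with $K=5$. The substitution $u=-\cos\pi\vartheta$ turns it into the tent map, with symbols $0$ for $\vartheta<1/2$ and $1$ for $\vartheta>1/2$. Let the symbol sequence at each site consist of blocks $(*,1,0,\dots,0)$ of length $m\ge5$. Every $*$ is an independent fair bit, and all sites share one uniformly random phase within the block. The orbits never hit $1/2$, so they determine their symbols, and $h=(V/m)\log2$.

At the start of a block, $\vartheta$ is within $2^{-m}$ of $1/2$. The inverse branches contract, so at every phase $\vartheta$ is within $2^{-m}$ of a value that depends only on the phase. One spatially uniform mode therefore leaves a residual of at most $\pi^24^{-m}V$. The total variance is at least $V/m$, because $u>0.9$ at one phase and $u<-0.9$ at the next. Hence

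$$
D_{\rm KLD}(f)=0\quad\text{for all }V\text{ and all }f\le1-10m4^{-m}. \tag{10}
$$

Thus no single fraction $f<1$ gives an extensive KLD for all extensively chaotic states, even of one fixed local map. In general $1-f$ must be exponentially small in $1/\eta$.

This obstruction comes from long-range order. If instead $\sigma_1^2\le S$ uniformly in $V$, as happens for uniformly summable spatial correlations, then every $f$ works. Indeed, when $\gamma_n<\eta$, Theorem 1 with $p=0$ shows that the total variance exceeds $K^{-10n}V$. It follows that $D_{\rm KLD}(f)+1\ge fK^{-10n}V/S$.

Analyticity cannot be replaced by any finite number $r$ of derivatives. To see this we adapt Misiurewicz's small horseshoes [16]. Let a map $\psi$ of $[0,1]$ equal $4\vartheta$ on $[0,1/8]$. Choose disjoint intervals $I_m\subset[1/4,1/2]$ with lengths proportional to $m^{-2}$. On $I_m$, let $\psi$ consist of $N_m=\lfloor4^{m/(r+1)}\rfloor$ rescaled copies of a smooth bump, flat at its ends, of height $4^{-m}/2$. Its $r$th derivative there is $O(4^{-m}m^{2r}N_m^r)\to0$, so $\psi$ extends to a $C^r$ map.

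The iterate $\psi^{m+1}$ maps the base of each bump over $I_m$. This produces a state with entropy at least $(\log N_m)/(m+1)\to(\log4)/(r+1)$. Its variance is $O(1/m)$, since each cycle consists of one visit to $I_m$ and a geometric sequence of values. Take independent copies at all sites, with $m\to\infty$ as $V\to\infty$. At each site add a second variable $w\mapsto-w$, equal to $\pm1$ and synchronized across the lattice. The entropy is extensive, yet one mode carries a fraction of the variance that tends to one.

Finally, we treat an inhomogeneous system for which the hypotheses can be verified. The MH lattice on a periodic square is

$$
u_{t+1}(x)=\phi(u_t(x))+g(x)\sum_{x'\sim x}\big[\phi(u_t(x'))-\phi(u_t(x))\big],
$$

where the sum is over nearest neighbors. Here $\phi(u)=3u$ for $|u|\le1/3$, and $\phi(u)=\pm2-3u$ for $\pm u\ge1/3$. Suppose only that $0\le g(x)\le g_0<1/12$. The map is then $4$-regular with $\Gamma=\{\pm1/3\}$.

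Each branch expands the maximum norm by at least $3(1-8g_0)>1$, so some iterate expands Euclidean lengths. Tsujii proved that every expanding piecewise affine map of a bounded polyhedron has an absolutely continuous invariant measure [17]. Such states therefore exist here.

**Corollary 2.** *There is an $f_0<1$, depending only on $g_0$, such that $D_{\rm KLD}(f)\ge V/7-1$ for all $f\ge f_0$, all lattice sizes, all such profiles $g(x)$, and all absolutely continuous states. Equation (5) holds with $c\ge1/7$ for an $n$ that depends only on $g_0$.*

*Proof.* The coupling matrix is $W=1-g\Delta$, where $g$ is diagonal and $\Delta$ is the lattice Laplacian. The spectrum of $\Delta$ lies in $[0,8]$, and its trace is $4V$. The eigenvalues of $g\Delta$ are those of $\Delta^{1/2}g\Delta^{1/2}\le\Delta/12$. By concavity of the logarithm,

$$
\log\det W\ge{\rm Tr}\log(1-\Delta/12)\ge-\tfrac18({\rm Tr}\,\Delta)\log3=-\tfrac V2\log3 .
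$$

Hence $|\det DF|\ge3^{V/2}$, and the points sharing $N$ successive labels occupy a volume of at most $2^V3^{-NV/2}$.

Let $B$ be a set of positive measure on which the density of $\mu$ is bounded. Conditional on $B$, every label sequence has probability $O(3^{-NV/2})$ as $N\to\infty$. Thus $h\ge\mu(B)(V/2)\log3$. Letting $\mu(B)\to1$ gives $h\ge(V/2)\log3$.

If $u_t(x)$ is within $\rho<1/6-2g_0$ of $\Gamma$, then

$$
|u_{t+1}(x)|\ge1-8g_0-3\rho>\tfrac13+\rho .
$$

No site can therefore be this close to $\Gamma$ twice in a row, and invariance gives $\beta_n\le1/2$ once $2K^{-3n}<1/6-2g_0$. For large $n$ we obtain $h/V-\gamma_n\ge\frac12\log\frac32-o(1)$, uniformly in $V$. Since $\frac12\log\frac32/\log4>1/7$, Theorems 1 and 2 complete the proof. ∎

In conclusion, extensive entropy implies an extensive KLD dimension for analytic lattice dynamics at any coupling strength. The implication holds for whole systems and, on average, for subsystems observed over finite times. Read in the other direction, Eq. (5) turns localized measurements into an upper bound on the entropy density.

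The results have limits. For the discretized KS equation, and for the MH lattice near its transition at $g\approx0.205$, extensivity of the entropy remains a hypothesis, as do the bounds on the amplitude and on $\beta_n$, respectively. We have not treated the continuum KS equation. Our general threshold for $f$ is also far closer to one than the fractions used in practice. Equation (10) shows that a theorem for those fractions must assume more than extensive chaos.

---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] D. Ruelle, Commun. Math. Phys. **87**, 287 (1982).

[3] S. M. Zoldi and H. S. Greenside, Phys. Rev. Lett. **78**, 1687 (1997).

[4] J. Miller and D. A. Huse, Phys. Rev. E **48**, 2528 (1993).

[5] S. M. Zoldi, J. Liu, K. M. S. Bajaj, H. S. Greenside, and G. Ahlers, Phys. Rev. E **58**, R6903 (1998).

[6] A. Duggleby and M. R. Paul, arXiv:0905.4847.

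[7] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, Berkeley, 1958).

[8] B. C. Geiger and T. Koch, IEEE Trans. Inf. Theory **65**, 6496 (2019).

[9] D. Ruelle, Bol. Soc. Bras. Mat. **9**, 83 (1978).

[10] J.-P. Eckmann and D. Ruelle, Rev. Mod. Phys. **57**, 617 (1985).

[11] Y. Yomdin, Israel J. Math. **57**, 285 (1987); Ergodic Theory Dynam. Systems **11**, 583 (1991); J. Buzzi, Israel J. Math. **100**, 125 (1997).

[12] D. Burguet, G. Liao, and J. Yang, arXiv:1404.1771; G. Binyamini and D. Novikov, Ann. of Math. **190**, 145 (2019).

[13] H. E. Warren, Trans. Amer. Math. Soc. **133**, 167 (1968). For the form that allows zero signs, and its use in learning theory, see P. W. Goldberg and M. R. Jerrum, Machine Learning **18**, 131 (1995).

[14] S. Demko, W. F. Moss, and P. W. Smith, Math. Comp. **43**, 491 (1984).

[15] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, Hoboken, 2006).

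[16] M. Misiurewicz, Bull. Acad. Polon. Sci. **21**, 903 (1973).

[17] M. Tsujii, Invent. Math. **143**, 349 (2001).
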